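# Stable running localized excitations and their size limit in a uniformly driven nonlinear lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

A damped chain of nonlinear oscillators with fixed ends, shaken uniformly at a frequency inside its plane wave spectrum, is proved to support a single bright intrinsic localized mode (ILM) that runs back and forth for all time. The motion lies on an exponentially attracting invariant torus, on which the mirror symmetry of the chain acts as a half turn. For damping rate $\gamma$ the torus exists at every size from order $\gamma^{-1/2}$ to order $\gamma^{-1}/\ln(1/\gamma)$. Beyond order $\gamma^{-1}\ln(1/\gamma)$ no weakly driven ILM can cross the chain.

Nonlinearity and discreteness allow a perfect lattice to localize vibrational energy [1], and in cantilever arrays such ILMs can be locked to a driver [2]. Sato and Sievers found in experiments and simulations that a uniform driver inside the acoustic band sustains a single running ILM, provided the array is small [3]. They left open how the symmetry of the array is broken. Later measurements showed that the ILM moves at nearly the group velocity and is amplified only at the ends [4]. In a different direction, the Lugiato-Lefever equation [5] has been derived formally for cyclic oscillator chains [6] and for Fabry-Perot resonators [7], and justified over finite times for a driven $\phi^4$ field [8]. Its solitons are known to be stable on the line and on long rings [9,10]. These results do not show that a running ILM in a lattice survives indefinitely many reflections, or how large the lattice may be.

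This letter settles both points for bright ILMs in a chain of identical cantilevers. We prove that the running state exists and is stable, describe its symmetry, and determine the maximum size up to logarithmic factors. The damping and the driver both act on every site, and the equations of motion are not averaged or truncated.

The array has sites $0<n<N$, with $x_0=x_N=0$, and obeys

$$\ddot x_n+2\gamma\dot x_n+\omega_0^2x_n+J(2x_n-x_{n+1}-x_{n-1})+G(x)_n=F\cos\Omega t,\tag{1}$$

$$G(x)_n=\beta_0x_n^3+\beta_1[(x_n-x_{n+1})^3+(x_n-x_{n-1})^3].$$

Here $\omega_0,J>0$, and $\beta_0,\beta_1\ge0$ are not both zero. The dispersion curve is $\omega(p)=[\omega_0^2+4J\sin^2(p/2)]^{1/2}$. Since $\omega^3\omega''=J[(\omega_0^2+2J)\cos p-J-J\cos^2p]$, it has exactly one inflection point $k_c$ in $(0,\pi)$, and $k_c<\pi/2$. Fix any $k_0\in(k_c,\pi)$ other than $\pi/2$, and put

$$a=-\tfrac12\omega''(k_0)>0,\qquad g=\frac{3[\beta_0+16\beta_1\sin^4(k_0/2)]}{8\,\omega(k_0)^2}>0 .$$

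The shape of the ILM will be a stationary solution of

$$\partial_sA=-\mu A+i(A-aA_{yy}-g|A|^2A)+\mu f,\qquad y\in\mathbb R .\tag{2}$$

After the substitution $u(x)=\sqrt g\,\bar A(\sqrt a\,x)$, Theorems 1 and 2 and Corollary 1 of Bengel [9] give the following. If $\pi\sqrt g f>\sqrt8$ and $\mu>0$ is small, there is a stationary solution $A=A_\infty+\varphi(y)$ with $A_\infty=O(\mu)$ and

$$\varphi=\sqrt{2/g}\,e^{-i\theta_0}\operatorname{sech}(y/\sqrt a)+O(\mu),\qquad \theta_0=\arccos\frac{\sqrt8}{\pi\sqrt g f}.$$

The function $\varphi$ decays exponentially. The linearization

$$\mathcal L\psi=-\mu\psi+i(\psi-a\psi''-2g|A|^2\psi-gA^2\bar\psi)$$

has its $L^2$ spectrum in $\{0,-2\mu\}\cup\{\operatorname{Re}\lambda=-\mu\}$, and the eigenvalue $0$ is algebraically simple.

We set $\epsilon=(\gamma/\mu)^{1/2}$ and $L=\epsilon N$. The $2L$-periodization of a decaying function is $\psi^\sharp(y)=\sum_{r\in\mathbb Z}\psi(y+2Lr)$, and $A^\sharp=A_\infty+\varphi^\sharp$.

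**Theorem 1.** *Fix $k_0$ and $f$ as above, and then a sufficiently small $\mu$. There is $c>0$, and for each $\eta>0$ there is $\delta>0$, with the following property. Suppose that*

$$\gamma N^2\ge1/\delta,\qquad \gamma N\ln N\le\delta .\tag{3}$$

*Let $k=\pi j/N$ with $j$ odd and $|k-k_0|\le\delta$, let $v=\omega'(k)$, and let the driver satisfy*

$$\Big|\frac{\Omega-\omega(k)}{\epsilon^2}-1-2g|A_\infty|^2\Big|\le\delta,\qquad \Big|\frac{F}{2\gamma\epsilon Nf\,\omega(k)^{1/2}\tan(k/2)}-1\Big|\le\delta.\tag{4}$$

*(a) Equation (1) has an invariant Lipschitz two-torus in the space of $(x,\dot x,\Omega t \bmod 2\pi)$. Each solution on it satisfies, for all $n$ and all $t\ge0$,*

$$\Big|x_n-\frac{\epsilon}{\sqrt{\omega(k)}}\operatorname{Re}\Big\{\big[A^\sharp(\epsilon n-X)e^{ikn}-A^\sharp(-\epsilon n-X)e^{-ikn}\big]e^{-i\Omega t}\Big\}\Big|\le\eta\epsilon ,\tag{5}$$

*where $X(t)$ is continuous and $|X(t)-X(0)-\epsilon vt|\le\eta(1+\epsilon^2t)$.*

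*(b) Every solution starting within Euclidean distance $c\sqrt\gamma$ of the $t=0$ section of the torus converges to the torus at rate $e^{-c\gamma t}$.*

*(c) The mirror $\mathcal R:x_n\mapsto x_{N-n}$ maps the torus onto itself and acts on $X \bmod 2L$ as $X\mapsto X+L$. No point of the torus is mirror symmetric.*

*(d) For the same parameters there is an asymptotically stable, mirror symmetric solution of period $2\pi/\Omega$. It obeys (5) with $A^\sharp$ replaced by $A_\infty$.*

Equation (5) describes one hump, with height of order $\sqrt\gamma$ and width of order $\gamma^{-1/2}$, on a standing wave that is smaller by a factor $O(\mu)$. Its center is $X/\epsilon$ folded into $[0,N]$, so it zigzags at speed $v$. The driver frequency lies in the gap just above the carrier mode. The term $2g|A_\infty|^2$ is the shift caused by the counterpropagating wave, known from Ref. [7].

The upper limit in (3) cannot be raised by more than logarithmic factors.

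**Theorem 2.** *Let $\Omega$ lie in a fixed compact subinterval of the open band. There are $c,C>0$, independent of $N$, such that the following holds for $0<\gamma\le c$ and $|F|\le c$. Let $b(t)$ be the small periodic solution of $\ddot b+2\gamma\dot b+\omega_0^2b+\beta_0b^3=F\cos\Omega t$. If a solution of (1) satisfies $|x_n(t)|\le R\le1$ for all $n$ and all large $t$, and $|F|R\le c\gamma$, then*

$$\limsup_{t\to\infty}|x_n(t)-b(t)|\le Ce^{-c\gamma\min(n,N-n)}.\tag{6}$$

We call a solution with $|F|R\le c\gamma$ weakly driven. The states of Theorem 1 are of this kind, since $R=O(\sqrt\gamma)$ and $F=O(\delta\sqrt\gamma)$. For $N\ge C'\gamma^{-1}\ln(1/\gamma)$ with $C'$ large, (6) says that the middle third of the array eventually moves uniformly to within $\gamma$. No weakly driven ILM can then cross it.

To prove Theorem 1, take any sequence of parameters satisfying (3) and (4) with $\delta\to0$. It suffices to obtain the conclusions eventually along the sequence, with errors $o(1)$. Note that $\epsilon\to0$, $k\to k_0$, $L\to\infty$ and $\epsilon^2N\ln N\to0$. We use the slow time $s=\epsilon^2t$ on a bounded interval $[0,T]$. Constants $c,C$ are independent of $T$ and of the sequence, while $C_T$ may depend on $T$. Errors $o(1)$ are uniform for bounded $s$ and $T$, and in the initial position of the ILM.

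Three further properties of the soliton are needed. First, $\varphi$ solves a polynomial differential equation. It therefore extends analytically, with exponential decay, to a strip, and $\hat\varphi$ decays exponentially.

Second, use the inner product $\langle\psi,\chi\rangle=\operatorname{Re}\int\psi\bar\chi$. The kernel of $\mathcal L^*$ is spanned by a function $\chi_0$ with $\langle\varphi',\chi_0\rangle\ne0$. It is a Schwartz function, because its differential equation is hyperbolic at infinity.

Third,

$$\|e^{\mathcal Ls}\psi\|_{L^2}\le Ce^{-\mu s/4}\|\psi\|_{L^2}\quad\text{if }\langle\psi,\chi_0\rangle=0 .\tag{7}$$

Indeed, acting on $(\psi,\bar\psi)$, the operator $\mathcal L$ has bounded off-diagonal entries and diagonal entries $-\mu\pm i(1-a\partial_y^2-2g|A|^2)$. The operator in parentheses is self-adjoint and bounded below. For $\operatorname{Re}\lambda\ge-\mu/2$, both diagonal resolvents are thus bounded by $2/\mu$, and the smaller of their norms tends to zero as $|\lambda|\to\infty$. A Neumann series bounds the full resolvent for large $|\lambda|$. The spectral statement above and the Gearhart-Prüss theorem [11] then give (7).

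Now extend $x$ to an odd sequence of period $2N$. The force becomes $F\sigma_n\cos\Omega t$, where $\sigma$ is the odd square wave. Write $u_n=\sum_p\hat u_pe^{ipn}$, with $p\in(\pi/N)\mathbb Z$ modulo $2\pi$. Then $\hat\sigma_p=-(i/N)\cot(p/2)$ at odd multiples of $\pi/N$, and $\hat\sigma_p=0$ otherwise.

Let $\Lambda$ be the Fourier multiplier $(\omega(p)^2-\gamma^2)^{1/2}=\omega(p)+O(\epsilon^4)$, and define $\epsilon Z=\Lambda^{1/2}x+i\Lambda^{-1/2}(\dot x+\gamma x)$. Equation (1) is equivalent to

$$\partial_sZ=-(i\epsilon^{-2}\Lambda+\mu)Z-i\mathcal N(Z)+i\epsilon^{-3}F\Lambda^{-1/2}\sigma\cos\Omega t ,\tag{8}$$

where $\mathcal N(Z)=\Lambda^{-1/2}G(\xi)$ and $\xi=\Lambda^{-1/2}\operatorname{Re}Z$. Its linearization is

$$\partial_sw=-(i\epsilon^{-2}\Lambda+\mu)w-iH\operatorname{Re}w,\qquad H=\Lambda^{-1/2}G'(\xi)\Lambda^{-1/2}.\tag{9}$$

Put $\langle u,w\rangle=\epsilon\operatorname{Re}\sum_nu_n\bar w_n$, so that $\|u\|^2=2L\sum_p|\hat u_p|^2$. Since $H$ is real and symmetric,

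$$\frac d{ds}\|w\|^2=-2\mu\|w\|^2-3\epsilon\operatorname{Im}\sum_n\big[\beta_0\xi_n^2(\Lambda^{-1/2}w)_n^2+\beta_1(\nabla\xi)_n^2(\nabla\Lambda^{-1/2}w)_n^2\big],\tag{10}$$

with $(\nabla u)_n=u_{n+1}-u_n$.

This norm does not control the nonlinearity uniformly in $\epsilon$, so we also use

$$\|u\|_W=\sum_p|\hat u_p|,\qquad \|u\|_M=\frac1{2\epsilon}\int_{-\pi}^{\pi}\|\Pi_qu\|\,dq .$$

Here $\Pi_q$ keeps the wave numbers within $\epsilon$ of $q$. The second norm is a rescaled version of Feichtinger's modulation norm [12]. Bounded multipliers are bounded in all three norms, and $e^{i\Lambda t}$ and complex conjugation are isometries.

We have $u=(2\epsilon)^{-1}\int\Pi_qu\,dq$, and each $\Pi_q$ keeps at most $2L$ modes. Moreover, multiplication by $e^{ipn}$ preserves $\|\cdot\|_M$. Hence

$$\max_n|u_n|\le\|u\|_W\le\|u\|_M,\qquad\|u\|\le\|u\|_M,\qquad\|uw\|_M\le\|u\|_W\|w\|_M.\tag{11}$$

If $\mathcal I$ is the $\epsilon$-neighborhood of the Fourier support of $u$, the Cauchy-Schwarz inequality gives

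$$\|u\|_M\le(|\mathcal I|/2\epsilon)^{1/2}\|u\|.\tag{12}$$

For a $2L$-periodic function $\Psi$, split its Fourier series into unit intervals of wave number and apply (12) to each piece. Summing with Cauchy-Schwarz gives

$$\|\Psi(\epsilon n)e^{iqn}\|_M\le C\|\Psi\|_{H^1(0,2L)},\qquad q\in(\pi/N)\mathbb Z.\tag{13}$$

The only nonresonance condition that we need is automatic. Since $\omega_0>0$ and $|\sin3x|\le3|\sin x|$, we have $\omega(3k_0)<3\omega(k_0)$. Since $k_0\ne\pi/2$, we have $\omega(3k_0)\ne\omega(k_0)$. Consequently

$$|\omega(mk)-r\Omega|\ge c\quad\text{for } m,r\in\{\pm1,\pm3\},\ (m,r)\ne(\pm1,1).\tag{14}$$

For $Z=(A_+e^{ikn}+A_-e^{-ikn})e^{-i\Omega t}$ with constant amplitudes, direct expansion shows that the coefficient of $e^{i(kn-\Omega t)}$ in $\mathcal N(Z)$ is

$$(g+o(1))(|A_+|^2+2|A_-|^2)A_+ .\tag{15}$$

We begin with the state that contains no ILM. Below, terms quadratic in the background are bounded by $C_0|A_\infty|^2$, where $C_0$ depends only on the lattice. As $A_\infty=O(\mu)$, we can fix $\mu<1$ so small that $C_0|A_\infty|^2\le\mu/2$.

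**Lemma 1.** *Equation (8) has an odd, mirror symmetric, asymptotically stable solution $B$ of period $2\pi/\Omega$ such that $\|B-B^0\|_W=o(1)$, where $B^0=A_\infty(e^{ikn}-e^{-ikn})e^{-i\Omega t}$.*

*Proof.* Work in the algebra of series $\sum\hat Z_{p,r}e^{i(pn-r\Omega t)}$ with norm $\sum|\hat Z_{p,r}|$. The operator $\mathcal D=\partial_s+i\epsilon^{-2}\Lambda+\mu$ has an inverse of norm at most $1/\mu$. The map $Z\mapsto\mathcal D^{-1}[-i\mathcal N(Z)+\text{force}]$ therefore has Lipschitz constant at most $C_0|A_\infty|^2/\mu\le1/2$ on the ball of radius $3|A_\infty|$.

This map moves $B^0$ by $o(1)$. At $(p,r)=(\pm k,1)$ this follows from (4), (15) and the fact that $A_\infty$ solves (2). The other components of $\mathcal N(B^0)$ contribute $O(\epsilon^2)$, by (14). For $0<p<\pi$ with $p\ne k$ we have $|\omega(p)-\Omega|\ge c|p-k|$, because $\epsilon^2N\to0$. The other components of the force thus contribute at most

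$$\frac{CF}{\epsilon}\Big(\|\sigma\|_W+\sum_{0<p<\pi,\ p\neq k}\frac1{Np\,|p-k|}\Big)\le C\epsilon^2N\ln N=o(1).$$

The contraction principle gives $B$. It has both symmetries because $B^0$ has them and the map preserves them. For the linearization about $B$, (10) gives $\frac d{ds}\|w\|^2\le-\mu\|w\|^2$, which proves stability. ∎

Next we place a packet and its reflected image on this background. For a Schwartz function $\psi$ define

$$(E_X\psi)_n=\psi^\sharp(\epsilon n-X)e^{ikn}-\psi^\sharp(-\epsilon n-X)e^{-ikn},$$

$$X_s=X_0+vs/\epsilon,\qquad \Xi_\psi(s)=e^{-i\Omega t}E_{X_s}\psi .$$

The two carriers are distinct, so Parseval's identity gives, uniformly in $X$ and $X'$,

$$\langle E_X\psi,E_{X'}\chi\rangle=2\operatorname{Re}\int_0^{2L}\psi^\sharp(y-X)\overline{\chi^\sharp(y-X')}\,dy+o(1).\tag{16}$$

Call a source $\Gamma(s)$ *negligible* if it is bounded in $\|\cdot\|_M$ and $\|\int_0^se^{i\Lambda s'/\epsilon^2}\Gamma(s')\,ds'\|_M=o(1)$.

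**Lemma 2.** *(i) For $m,r\in\{\pm1,\pm3\}$ with $(m,r)\ne(1,1)$, the source $\psi^\sharp(\epsilon n-X_s)e^{i(mkn-r\Omega t)}$ is negligible, as is its image under $n\mapsto-n$.*

*(ii) A product of packets that contains both a factor $\psi^\sharp(\epsilon n-X_s)$ and a factor $\chi^\sharp(-\epsilon n-X_s)$ satisfies $\int_0^T\|\cdot\|_M\,ds=o(1)$.*

*Proof.* (i) The envelope has Fourier coefficients $(2L)^{-1}\hat\psi(\kappa)e^{-i\kappa X_s}$, with $\kappa\in(\pi/L)\mathbb Z$. The time integral multiplies each initial coefficient by $\int_0^se^{i\theta s'}ds'$, where

$$\theta=\epsilon^{-2}[\omega(mk+\epsilon\kappa)-r\Omega-\epsilon v\kappa]+O(\epsilon^2).$$

For fixed $K$, $|\theta|\to\infty$ uniformly on $1/K\le|\kappa|\le K$. This follows from (14) unless $(m,r)=(-1,1)$, and in that case $\theta=-2v\kappa/\epsilon+O(K^2)$. By (13), the remaining $\kappa$ contribute at most $C_T[L^{-1}\sum(1+\kappa^2)|\hat\psi(\kappa)|^2]^{1/2}$, summed over those $\kappa$ only. Since $L\to\infty$, the upper limit of this quantity tends to zero as $K\to\infty$.

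(ii) By (13) the norm is at most $C[1+\operatorname{dist}(X_s,L\mathbb Z)]^{-2}$. Its integral is at most $C(T/L+\epsilon)$. ∎

From now on $H$ is evaluated at $Z=B^0+\Xi_\varphi$, and $\Phi(s)$ is the propagator of (9). By (11), $H$ is bounded by $C$ in both $\|\cdot\|$ and $\|\cdot\|_M$.

**Lemma 3.** *(i) The solution of (8) with $Z(0)=B(0)+E_{X_0}\varphi$ satisfies $\|Z-B-\Xi_\varphi\|_M=o(1)$ on $[0,T]$.*

*(ii) For a fixed Schwartz function $\chi$, and uniformly over $w(s)=\Phi(s)w(0)$ with $\|w(0)\|\le1$,*

$$\langle w(s),\Xi_\chi(s)\rangle-\langle w(0),\Xi_\chi(0)\rangle=\int_0^s\langle w,\Xi_{\mathcal L^*\chi}\rangle\,ds'+o(1).$$

*Proof.* By Taylor's formula and (13), a smooth multiplier acts on a packet as multiplication by its value at the carrier, with error $O(\epsilon)$ in $\|\cdot\|_M$. Expanding $\omega$ to second order and using (4) gives in the same way

$$(\partial_s+i\epsilon^{-2}\Lambda)\Xi_\chi=\Xi_{\chi_1}+o(1),\qquad\chi_1=ia\chi''-i(1+2g|A_\infty|^2)\chi .$$

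Now expand $\mathcal N(B+\Xi_\varphi)-\mathcal N(B)$. Each term contains a packet, so by (11) and Lemma 1 replacing $B$ by $B^0$ costs $o(1)$ in $\|\cdot\|_M$. A product of periodizations differs from the periodization of the product by $o(1)$ in $H^1$. By Lemma 2, all terms are negligible except the one with $(m,r)=(1,1)$ and its image. We read this term off from (15) with $A_+=A$ and $A_-=-A_\infty$. The same reasoning applies to $H\operatorname{Re}\Xi_\chi$. Thus, modulo negligible sources,

$$\mathcal N(B+\Xi_\varphi)-\mathcal N(B)=\Xi_{\chi_2},\qquad \chi_2=g(|A|^2A-|A_\infty|^2A_\infty+2|A_\infty|^2\varphi),$$

$$H\operatorname{Re}\Xi_\chi=\Xi_{\chi_3},\qquad\chi_3=g(2|A|^2\chi+2|A_\infty|^2\chi+A^2\bar\chi).$$

Both $A$ and $A_\infty$ solve (2), so $B+\Xi_\varphi$ solves (8) up to a negligible source. By (11), the nonlinearity is Lipschitz in $\|\cdot\|_M$ for deviations of norm at most one. Duhamel's formula and Gronwall's inequality give (i).

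For (ii), equation (9) gives

$$\frac d{ds}\langle w,\Xi_\chi\rangle=\big\langle w,(\partial_s+i\epsilon^{-2}\Lambda-\mu)\Xi_\chi-H\operatorname{Re}\Xi_{-i\chi}\big\rangle=\langle w,\Xi_{\mathcal L^*\chi}+\Gamma\rangle,$$

with $\Gamma$ negligible and $\mathcal L^*\chi=-\mu\chi-i(\chi-a\chi''-2g|A|^2\chi+gA^2\bar\chi)$. The function $e^{i\Lambda t}w$ and its $s$-derivative are bounded by $C_T$. An integration by parts therefore gives $\int_0^s\langle w,\Gamma\rangle\,ds'=o(1)$. ∎

The central step is to show that the ILM does not amplify other lattice modes, including those far from the carrier. Put

$$U(X)=E_X\varphi,\qquad \ell_X(w)=\frac{\langle w,E_X\chi_0\rangle}{\langle U'(X),E_X\chi_0\rangle}.$$

By (16), the denominator tends to $-2\langle\varphi',\chi_0\rangle\ne0$.

**Lemma 4.** *If $w$ is odd and $\ell_{X_0}(w)=0$, then $\|\Phi(T)w\|\le(Ce^{-\mu T/4}+o(1))\|w\|$.*

*Proof.* Take any sequence of such data with $\|w(0)\|=1$. We may pass to subsequences.

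*The weak limit.* By Lemma 3(ii), the functions $\langle w(s),\Xi_\chi(s)\rangle$ are uniformly Lipschitz up to $o(1)$. By (16) they are bounded by $C_T\|\chi\|_{L^2}+o(1)$. The Arzelà-Ascoli theorem and a diagonal argument give a subsequence along which they converge to $2\langle\psi(s),\chi\rangle$ for every Schwartz $\chi$.

The limit is a bounded weak $L^2$ solution of $\partial_s\psi=\mathcal L\psi$, with $\|\psi(0)\|_{L^2}\le1$ and $\langle\psi(0),\chi_0\rangle=0$. The Schwartz functions form a core for $\mathcal L^*$, so $\psi(s)=e^{\mathcal Ls}\psi(0)$. Hence $\|\psi(s)\|_{L^2}\le Ce^{-\mu s/4}$ by (7).

*The energy inequality.* Expand $\xi^2$ and $(\nabla\xi)^2$ in (10). The pure background terms contribute at most $\mu\|w\|^2/2$. Terms containing both packets have time integral $o(1)$, by Lemma 2(ii). Because $w$ is odd, the substitution $n\mapsto-n$ turns terms containing the image packet into terms containing the direct one. What remains is bounded by a finite sum of constant multiples of

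$$I=\Big|\epsilon\sum_nV^\sharp(\epsilon n-X_s)e^{imkn}(Qw)_n^2\Big| .$$

Here $V$ is a Schwartz function, $m\in\{0,\pm2\}$, and $Q$ is a smooth multiplier.

The function $\omega'(p)-v$ has exactly two zeros on the circle, $k$ and some $k'\in(0,k_c)$, and both are simple. Take a smooth cutoff $0\le\vartheta\le1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For a large fixed $K$ write $w=w_1+w_2+w_3$. The parts $w_1$ and $w_2$ are obtained with the multipliers $\vartheta((p-k)/K\epsilon)$ and $\vartheta((p-k')/K\epsilon)$.

The number $2k'+mk$ stays away from $2\pi\mathbb Z$. This is clear for $m=0$ and $m=-2$. For $m=2$, the equality $k'=\pi-k$ together with $\omega'=J\sin p/\omega$ would force $\omega(k')=\omega(k)$, which is impossible. Since $\hat V$ decays, the part of $I$ containing $(Qw_2)^2$ is $o(1)\|w\|^2$. The other parts are at most $C\|w\|(\|V^\sharp Qw_1\|+\|V^\sharp Qw_3\|)$. Therefore, up to a term whose integral is $o(1)$,

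$$\frac d{ds}\|w\|^2\le-\mu\|w\|^2+C\sum_{V,Q}\big(\|V^\sharp Qw_1\|^2+\|V^\sharp Qw_3\|^2\big),\tag{17}$$

with $C$ independent of $K$ and $T$.

*Modes near the carrier.* We have $Qw_1=Q(k)w_1+o(1)$. Let $\zeta$ be the inverse Fourier transform of $\vartheta(\cdot/K)$. Then $(w_1)_ne^{-i(kn-\Omega t)}$ is the value at $y=\epsilon n-X_s$ of the function

$$y\mapsto\epsilon\sum_{n'}w_{n'}e^{-i(kn'-\Omega t)}\zeta^\sharp(y-\epsilon n'+X_s).$$

This function and its derivative are bounded for fixed $K$ and $T$. By oddness of $w$ and the definition of $\psi$, it converges pointwise to $\zeta*\psi(s)$. Hence

$$\limsup\|V^\sharp Qw_1\|^2\le C\|\psi(s)\|_{L^2}^2 .\tag{18}$$

*Modes that pass through the ILM.* On the Fourier support of $w_3$ we have $|\omega'(p)-v|\ge cK\epsilon$. For any $u$ with such support we claim that

$$\int_0^T\|V^\sharp(\epsilon n-X_s)\,e^{-i\Lambda t}u\|^2ds\le C_T(K^{-1}+L^{-1})\|u\|^2.\tag{19}$$

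This is a lattice form of Kato's smoothing estimate [13]. To prove it, choose nonnegative integrable functions $\Theta_1,\Theta_2$, with Fourier transforms supported in $[-1,1]$, such that $\Theta_1^\sharp\ge|V^\sharp|^2$ and $\Theta_2\ge1$ on $[0,T]$. Sums of translates of $(\sin(y/2)/y)^2$ will do.

With the weight $\Theta_2(s)\Theta_1^\sharp(\epsilon n-X_s)$, the left side of (19) is bounded by a quadratic form in the $\hat u_p$ whose entries are at most $C_T$. The $(p,q)$ entry vanishes unless

$$|p-q|\le\epsilon\quad\text{and}\quad|\Lambda(p)-\Lambda(q)-v(p-q)|\le\epsilon^2.$$

For large $K$ these conditions force $|p-q|\le C\epsilon/K$. Each row thus has at most $1+CL/K$ nonzero entries. Since $\sum|\hat u_p|^2=\|u\|^2/2L$, (19) follows.

In (9), the terms other than $-i\epsilon^{-2}\Lambda w$ are bounded by $C_T$. Duhamel's formula and Minkowski's inequality therefore turn (19) into $\int_0^T\|V^\sharp Qw_3\|^2ds\le C_T(K^{-1}+L^{-1})$.

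Finally, integrate (17), use this bound and (18), and let $K\to\infty$ after taking the upper limit. The result is

$$\limsup\|w(T)\|^2\le e^{-\mu T}+C\int_0^Te^{-\mu(T-s)}e^{-\mu s/2}ds\le Ce^{-\mu T/2}.\qquad∎$$

The decay carries over to the stronger norm because $\Phi(T)$ spreads a narrow band of wave numbers over only a polynomially larger set. The idea is familiar from Wiener-type lemmas for almost diagonal operators [14].

**Lemma 5.** *If $w$ is odd and $\ell_{X_0}(w)=0$, then $\|\Phi(T)w\|_M\le[C(1+T)^{3/2}e^{-\mu T/4}+o(1)]\|w\|_M$.*

*Proof.* Let $P=1-U'(X_0)\ell_{X_0}$, and let $u_q$ be the odd part of $\Pi_qw$. Then $w=(2\epsilon)^{-1}\int Pu_q\,dq$ and $\|u_q\|\le\|\Pi_qw\|$. It suffices to bound $\|\Phi(T)Pu_q\|_M$ by the stated factor times $\|u_q\|$.

Expand $\Phi(T)$ in its Dyson series in $H$, and stop at order $\nu$. In both $H$ and $U'(X_0)$, discard the part of $\hat\varphi$ with $|\kappa|>\nu$. Call the resulting vector $\tilde u$. By (11), (12) and the exponential decay of $\hat\varphi$,

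$$\|\Phi(T)Pu_q-\tilde u\|_M\le C\Big[e^{CT-c\nu}+\sum_{r>\nu}\frac{(CT)^r}{r!}\Big]\|u_q\|\le Ce^{-T}\|u_q\|,$$

if $\nu=\lceil C_1(1+T)\rceil$ with $C_1$ large.

Each application of the truncated $H\operatorname{Re}$ can reverse a wave number, shift it by $0$ or $\pm2k$, and shift it by at most a further $2\nu\epsilon$. The Fourier support of $\tilde u$ therefore lies in $O(\nu)$ intervals of length $O(\nu^2\epsilon)$. By (12), $\|\tilde u\|_M\le C\nu^{3/2}\|\tilde u\|$. Also $\|\tilde u\|\le\|\Phi(T)Pu_q\|+Ce^{-T}\|u_q\|$, and Lemma 4 bounds the first term. ∎

The torus now comes from a graph transform about an approximately invariant circle, in the spirit of Bates, Lu and Zeng [15].

*Proof of Theorem 1.* All norms here are $\|\cdot\|_M$, on odd sequences. Choose $T$ so that the factor in Lemma 5 is eventually below $1/10$. Adjust it by $o(1)$ to a whole number of driver periods. Let $S$ be the map that advances $Y=Z-B$ from $s=0$ to $s=T$, and put $d=vT/\epsilon$.

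By Lemma 3(i), $S(U(X))=U(X+d)+o(1)$. By (11) and Gronwall's inequality, $S$ has first and second derivatives bounded by $C_T$ in a fixed neighborhood of the curve $U$, and $DS(U(X))=\Phi(T)+o(1)$ with $X_0=X$. A function that is $o(1)$ and has a bounded second derivative has derivative $o(1)$. Applied to $S(U(X))-U(X+d)$, this gives

$$DS(U(X))U'(X)=U'(X+d)+o(1).\tag{20}$$

For $w\in\ker\ell_X$, Lemma 5 and Lemma 3(ii) with $\chi=\chi_0$ give

$$\|DS(U(X))w\|_M\le\tfrac18\|w\|_M,\qquad \ell_{X+d}(DS(U(X))w)=o(1)\|w\|_M.\tag{21}$$

The $X$-derivatives of $U$ and $\ell$ are uniformly bounded, and $\ell_X(U'(X))=1$. Together with (16), this gives $\|U(X)-U(X')\|_M\ge c\min(1,\operatorname{dist}(X,X'))$ on $\mathbb R/2L\mathbb Z$. By the implicit function theorem, the decomposition

$$Y=U(X)+w,\qquad\ell_X(w)=0,$$

defines coordinates on the tube $\|w\|_M\le\rho$ for all $\rho\le c$. This tube contains a $c\rho$-neighborhood of the curve $U$.

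Write $S(X,w)=(\tilde X,\tilde w)$. Both $\tilde X-X-d$ and $\tilde w$ are at most $C_T\rho+o(1)$ in size. A tangent vector $(\Delta X,\Delta w)$ satisfies $\ell_X(\Delta w)=O(\rho)\Delta X$. Insert $\Delta Y=U'(X)\Delta X+\Delta w$ into (20) and (21), and apply $\ell_{\tilde X}$ to the image. We obtain

$$|\Delta\tilde X-\Delta X|\le\tau(|\Delta X|+\|\Delta w\|_M),$$

$$\|\Delta\tilde w\|_M\le\tfrac18\|\Delta w\|_M+\tau(|\Delta X|+\|\Delta w\|_M),$$

with $\tau=C_T\rho+o(1)$. Fix $\rho$ so that eventually $\tau\le1/16$. There are three consequences.

First, integrating along a fiber of constant $X$ gives $\|\tilde w\|_M\le\frac3{16}\|w\|_M+o(1)$. So $S$ maps the tube into itself.

Second, the cone $\|\Delta w\|_M\le|\Delta X|$ is preserved, and on it $\Delta\tilde X/\Delta X\ge7/8$. So $S$ maps each 1-Lipschitz graph $w=h(X)$ over the circle onto another such graph.

Third, the distance from a point to such a graph, measured along the fiber, contracts by the factor $\frac3{16}+\frac1{16}=\frac14$.

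The map on graphs is thus a contraction. Its fixed point is an $S$-invariant circle $\mathcal C$ with $\sup\|h\|_M=o(1)$, which attracts the whole tube by a factor $1/4$ per step. In particular, $\mathcal C$ contains every subset of the tube that $S$ maps onto itself.

The image of $\mathcal C$ after one driver period is such a subset, by Lemma 3(i). Hence $\mathcal C$ is invariant under the one-period map, which moves $X$ by $o(1)$, and its orbits sweep out a torus.

On this torus, restart Lemma 3(i) at each multiple of $T$. It shows that $e^{i\Omega t}(Z-B)$ stays within $o(1)$ of the curve $U$. Its coordinate $X(t)$ departs from uniform motion by $o(1)$ per step. With $x=\epsilon\Lambda^{-1/2}\operatorname{Re}Z$, Lemma 1 and (11), this proves (a).

By (12), $\|u\|_M\le(\pi\sum_n|u_n|^2)^{1/2}$. A Euclidean displacement of $(x,\dot x)$ by $c\sqrt\gamma$ therefore keeps the initial point in the tube if $c$ is small. Each step takes time $\mu T/\gamma$, so (b) follows.

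Since $j$ is odd, $e^{ikN}=-1$, and hence $\mathcal RE_X\psi=E_{X+L}\psi$. The mirror is an isometry, fixes $B$ and commutes with the flow. It acts on the tube as $(X,w)\mapsto(X+L,\mathcal Rw)$, so it maps $\mathcal C$ onto itself and has no fixed point in the tube. This proves (c). Part (d) is Lemma 1. ∎

For large arrays, an energy balance shows that the influence of the ends dies out before it reaches the middle.

*Proof of Theorem 2.* No multiple of $\Omega$ is close to $\omega_0$. A contraction in absolutely convergent Fourier series therefore gives $b$, with $|b|+|\dot b|\le C|F|$. Put

$$z_n=x_n-b,\qquad u_n=\dot z_n+\gamma z_n,\qquad r_n=x_{n+1}-x_n,\qquad P_n=Jr_n+\beta_1r_n^3 .$$

Then

$$\ddot z_n+2\gamma\dot z_n+\omega_0^2z_n+\beta_0z_n^3+3\beta_0bx_nz_n=P_n-P_{n-1}.$$

Fix a site $n_0$, let $\alpha_n=e^{-\lambda|n-n_0|}$ with $0<\lambda\le1$, and define

$$\mathcal E=\sum_{0<n<N}\alpha_n\Big[\frac{u_n^2}2+\frac{\omega_0^2+\gamma^2}2z_n^2+\frac{\beta_0}4z_n^4\Big]+\sum_{0\le n<N}\alpha_n\Big[\frac J2r_n^2+\frac{\beta_1}4r_n^4\Big].$$

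Summation by parts gives

$$\begin{aligned}\dot{\mathcal E}={}&-\sum_{0<n<N}\alpha_n\big[\gamma(\dot z_n^2+\omega_0^2z_n^2+\beta_0z_n^4)+3\beta_0bx_nz_nu_n\big]\\&-\sum_{0\le n<N}\big[\gamma\alpha_nr_n+(\alpha_{n+1}-\alpha_n)u_{n+1}\big]P_n-\alpha_0u_0P_0+\alpha_Nu_NP_{N-1}.\end{aligned}$$

For large $t$ we have $|P_n|\le C|r_n|\le CR$. Also $|u_0|=|u_N|\le C|F|$ and $|\alpha_{n+1}-\alpha_n|\le C\lambda\alpha_n$. Hence, for some $c_1>0$,

$$\dot{\mathcal E}\le-(c_1\gamma-C\lambda-C|F|R)\,\mathcal E+C|F|R(\alpha_0+\alpha_N).$$

Take $\lambda$ to be a small multiple of $\gamma$, and use $|F|R\le c\gamma$ with $c$ small. Then $\limsup\mathcal E\le C(\alpha_0+\alpha_N)$. Since $z_{n_0}^2\le C\mathcal E$, this gives (6) after decreasing $c$. ∎

These results show that the running ILM is an attractor of the exact lattice equations, and they describe how it breaks the symmetry. The attractor as a whole is mirror symmetric, and each solution breaks the symmetry only through its position on the torus. By (16), the ILM is asymptotically orthogonal to its mirror image. Half of its squared norm therefore lies in antisymmetric modes, which the driver does not reach and only the nonlinearity can feed. The symmetric state is stable at the same parameters, and exactly symmetric initial data never reach the torus. A finite disturbance with an antisymmetric part is needed, which agrees with the bistability reported in Ref. [3].

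The array is "small" when the mode spacing $\pi v/N$ exceeds the linewidth $\gamma$, up to logarithmic factors. The maximum size for a weakly driven running ILM is thus $\gamma^{-1+o(1)}$, which grows without bound as the quality factor increases. The constants are not explicit, and the di-element array, dark ILMs and the spin chain of Ref. [3] are not covered. The lattice entered the stability proof only through its dispersion curve and its cubic force, so a similar analysis may apply to those systems.
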